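\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\newcommand{\ol}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\triv}{\{1\}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Zb}{\mathbb{Z}}
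\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{Boundary-$2$-transitive groups of tree automorphisms are micro-supported or locally pro-$p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a closed group of automorphisms of a thick locally finite tree that is $2$-transitive on the boundary. We prove that an arc stabilizer of $G$ becomes virtually pronilpotent once the rigid stabilizers of the two adjacent half-trees are factored out. It follows that $G$ is micro-supported unless it has an open pro-$p$ subgroup for some prime $p$; a theorem of Reid gives this with ``prosoluble'' in place of ``pro-$p$''. We also bound from below the local action of a rigid stabilizer at its root. In the exceptional case of Reid's theorem we show that this action is nontrivial, which answers his question, and we determine the local actions of end stabilizers. Examples show that our pronilpotent quotient can be infinite for micro-supported groups. They also give a continuum of pairwise nonisomorphic topologically simple boundary-$2$-transitive groups on one tree, answering a question of Caprace and Radu.
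\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Let $T$ be a locally finite tree that is \textit{thick}, in that all degrees are at least $3$. We study the class $\mc{H}_T$ of closed subgroups of $\Aut(T)$ that are $2$-transitive on the space of ends $\partial T$. The vertices fall into two \textit{types}, $VT=V_0T\sqcup V_1T$, with adjacent vertices of different types. If $G\in\mc{H}_T$, then all vertices of type $t$ have the same degree $d_t$, and the stabilizer of such a vertex induces a $2$-transitive group $F_t$ on its neighbours, the \textit{local action}. We then write $G\in\mc{H}_{F_0,F_1}$. Pointwise stabilizers are written $G(x,y)$, $F_t(\omega)$ and so on.

An \textit{arc} $a=(x,y)$ is an ordered pair of adjacent vertices, and $\ol{a}=(y,x)$. The \textit{half-tree} $T_a$, with \textit{root} $y$, consists of the vertices nearer to $y$ than to $x$. Its \textit{rigid stabilizer} $R_a$ is the subgroup of $G$ fixing $T_{\ol{a}}$ pointwise, and $G$ is \textit{micro-supported} if every $R_a$ is nontrivial. The dependence between the two sides of an edge is recorded by the profinite group
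\[
D_a(G):=G(a)/(R_a\times R_{\ol{a}}).
\]
We call $G$ \textit{locally} prosoluble, pronilpotent or pro-$p$ if it has a compact open subgroup with that property. The following results form the context of this article.

\begin{itemize}
\item For the universal groups of Burger--Mozes \cite{BM} and Smith \cite{Smith}, the group $D_a(G)$ is trivial. For a simple algebraic group of rank $1$ over a nonarchimedean local field, it is the whole of $G(a)$. The algebraic groups are locally pro-$p$, where $p$ is the residue characteristic.

\item Reid \cite{Reid}, extending an inductive method of Radu \cite{Radu}, proved that a group in $\mc{H}_T$ is micro-supported unless it is locally prosoluble. This is the strongest general criterion that we know of, and it rests on the classification of finite $2$-transitive groups. It gives no information when $F_0(\omega)$ and $F_1(\omega)$ are soluble. It also leaves out an exceptional family on the $(31,21)$-semiregular tree, and Reid asked whether that family has a member with trivial rigid stabilizers.

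\item Some features of the algebraic groups are shared by all of $\mc{H}_T$: Houdayer--Morando \cite{HM} recently proved that every member is of type I. Others are special. Caprace--De Medts \cite{CDM} showed that a closed contraction group makes $\partial T$ a Moufang set, and classified the groups for which it is also torsion-free.

\item Radu \cite{Radu} classified the groups in $\mc{H}_T$ with $F_t\ge\Alt(d_t)$ and $d_t\ge6$, obtaining a countable list. Caprace--Radu \cite[\S1]{CR} asked whether, for some $T$, the topologically simple groups in $\mc{H}_T$ fall into uncountably many isomorphism classes. The uncountable families of simple groups in \cite{Smith} and \cite{Ten} are built on trees that are not locally finite.
\end{itemize}

\subsection{Main results}

Let $G\in\mc{H}_{F_0,F_1}$ and let $(v_0,v_1,\dots)$ be a ray with $v_0$ of type $t$. We consider three permutation groups on the neighbours of $v_0$. The group $\Lambda_t$ is induced by the pointwise stabilizer of the ray, the group $\Xi_t$ by the elements that fix all neighbours of $v_i$ for every $i\ge1$, and the group $\Theta_t$ by the rigid stabilizer $R_{(v_1,v_0)}$. Thus
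\[
\Theta_t\le\Xi_t\unlhd\Lambda_t\le F_t(\omega),
\]
where $\omega$ corresponds to $v_1$, and $\Theta_t$ is normal in $F_t(\omega)$. Up to conjugacy these groups do not depend on the ray. For a finite group $F$, let $O^\infty(F)$ and $\gamma_\infty(F)$ be the smallest normal subgroups with soluble and nilpotent quotient respectively, and let $O_\infty(F)$ be the soluble radical. Write $W_t$ for the socle of $F_t(\omega)$. Our starting point is the following.

\begin{thm}[{Reid \cite[Theorem~1.2 and Corollary~1.4]{Reid}}]\label{thm:Reid}
Let $G\in\mc{H}_{F_0,F_1}$. Either $\Theta_t\ge O^\infty(F_t(\omega))$ for both $t$, or, after numbering the types suitably,
\begin{gather*}
F_0=\PGL_3(5),\quad F_1=\PGaL_3(4),\quad \Theta_t\le O_\infty(F_t(\omega)),\quad \Lambda_1=W_1\rtimes\GaL_1(16),\\
\Lambda_0=W_0\rtimes M\ \text{ with }\ M\in\{\SL_2(3)\rtimes C_4,\ \SL_2(3)\rtimes C_2,\ \SL_2(3),\ C_3\rtimes C_8\},
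\end{gather*}
where $F_0$ and $F_1$ act on projective planes. If $G$ is not locally prosoluble, then $G$ is micro-supported.
\end{thm}

In the second alternative we say that $G$ is of \textit{exceptional type}. Our main theorem replaces solubility by nilpotency, and it has no exceptions.

\begin{thm}\label{thm:main}
Let $G\in\mc{H}_T$.
\begin{enumerate}[(i)]
\item For every arc $a$, the group $D_a(G)$ has an open pronilpotent subgroup.
\item If $G$ is not micro-supported, then $G$ is locally pro-$p$ for some prime $p$.
\end{enumerate}
\end{thm}

The algebraic groups show that every prime occurs in (ii). The theorem yields a criterion in terms of the local actions, and even one in terms of the degrees.

\begin{cor}\label{cor:degrees}
Suppose that $G\in\mc{H}_{F_0,F_1}$ is not micro-supported. Then there is a prime $p$ such that, for both $t$, the group $F_t(\omega)$ has a normal $p$-subgroup that is transitive on the points other than $\omega$. In particular $(d_0-1)(d_1-1)$ is a prime power.

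If $T$ is regular of degree $d$, then $\mc{H}_T$ contains a group that is not micro-supported if and only if $d-1$ is a prime power.
\end{cor}

For instance, every group in $\mc{H}_T$ is micro-supported when $(d_0,d_1)=(3,4)$, although all such groups are locally prosoluble. There is also a consequence for the Moufang sets of \cite{CDM}. Their root groups are the conjugates of the contraction group $\con(h)=\{g\in G\mid h^ngh^{-n}\to1\text{ as }n\to+\infty\}$ of a translation $h$.

\begin{cor}\label{cor:Moufang}
Let $G\in\mc{H}_T$ and suppose that $\con(h)$ is closed for some translation $h\in G$. Then $G$ is locally pro-$p$ for some prime $p$, and $\con(h)$ is nilpotent.
\end{cor}

We next turn to the action of a rigid stabilizer at its root. Write $E_t$ for the stabilizer in $F_t$ of two distinct points.

\begin{thm}\label{thm:root}
Let $G\in\mc{H}_{F_0,F_1}$ and $t\in\{0,1\}$. If $N$ is a normal subgroup of $F_t(\omega)$ contained in $\Xi_t$, then $\Theta_t\ge\gamma_\infty(N)$. Moreover, $\Lambda_t/\Xi_t$ satisfies every group law that holds in both $E_0$ and $E_1$.
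\end{thm}

This gives information for soluble point stabilizers. Suppose that $F_0=F_1=\PGL_3(q)$, so that $\Lambda_t=F_t(\omega)$ by \cite[Theorem~1.7]{Reid}. For $q=2$ the groups $E_t$ are abelian, and we can take $N=\Alt(4)$. For $q=3$ they are metabelian, and we can take $N=C_3^2\rtimes Q_8$. In both cases $\Theta_t\ge W_t$. With more work, we reach the same conclusion for the exceptional type and eliminate three of the four candidates for $\Lambda_0$.

\begin{thm}\label{thm:exceptional}
Let $G$ be of exceptional type, with the numbering of Theorem~\ref{thm:Reid}.
\begin{enumerate}[(i)]
\item If $x$ and $y$ are adjacent and $x$ has type $t$, then the elements of $G$ fixing all neighbours of $y$ induce exactly $O_\infty(F_t(\omega))$ on the neighbours of $x$.
\item $\Lambda_0=W_0\rtimes(\SL_2(3)\rtimes C_4)$.
\item $\Theta_t\ge W_t$ for both $t$.
\end{enumerate}
\end{thm}

Thus for every $G\in\mc{H}_{F_0,F_1}$, the group $\Theta_t$ is nontrivial whenever $F_t(\omega)$ is insoluble. In general, though, Theorem~\ref{thm:main} cannot be seen at the root: Example~\ref{ex:root} has $\Theta_0=\Theta_1=\triv$ and is not locally pro-$p$ for any $p$.

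One might hope that $D_a(G)$ is finite whenever $G$ is micro-supported. This is false, and the counterexamples answer the question of Caprace and Radu. Write $G^{(\infty)}$ for the intersection of the open subgroups of finite index in $G$.

\begin{thm}\label{thm:continuum}
Let $T$ be the $(d,16)$-semiregular tree, where $d\ge4$. There are groups $\Gamma_r\in\mc{H}_T$, indexed by the real numbers $0\le r<1$, with the following properties.
\begin{enumerate}[(i)]
\item Each $\Gamma_r$ is micro-supported and not locally prosoluble, but $D_a(\Gamma_r)$ is infinite.
\item The groups $\Gamma_r^{(\infty)}$ are topologically simple, belong to $\mc{H}_T$, and are pairwise nonisomorphic as topological groups.
\end{enumerate}
\end{thm}

The induction in \cite{Reid} takes commutators repeatedly, and so retains only the perfect part of a local action. We instead follow a single chief factor down a half-tree by means of the Jordan--H\"older theorem, shrinking the group of operators at each step (Proposition~\ref{prop:descent}). A factorization lemma of Willis then combines the information from the two sides of an edge. The proofs of Theorems~\ref{thm:main} and~\ref{thm:root} use neither Theorem~\ref{thm:Reid} nor the classification of finite simple groups.

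We do not decide which locally pro-$p$ groups in $\mc{H}_T$ are micro-supported; some are, such as the automorphism group of the $3$-regular tree. Nor do we determine $\Theta_t/W_t$ for the exceptional type, where it is cyclic of order at most $4$.

\paragraph{Structure of article}
Section~\ref{sec:trees} contains general facts about $\mc{H}_T$, and Section~\ref{sec:finite} the argument on chief factors. The results on rigid stabilizers are proved in Section~\ref{sec:main}. The examples, including those of Theorem~\ref{thm:continuum}, are constructed in Section~\ref{sec:examples}.

\section{General results about boundary-$2$-transitive actions}\label{sec:trees}

\subsection{Notation}

Let $G\in\mc{H}_T$. We write $G_k(v)$ for the pointwise stabilizer of the ball of radius $k$ about $v$, and $G_k(X)=\bigcap_{v\in X}G_k(v)$ for a set or list $X$ of vertices. The vertex sets of paths and rays are written $[u,v]$ and $[u,\xi)$. When a root has been chosen, $T_u$ is the subtree formed by $u$ and its descendants.

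By \cite[Lemma~3.1.1]{BM} (see also \cite[Corollary~2.10]{Reid}), $G$ is transitive on the paths of a given length that start at a vertex of a given type. Since vertex stabilizers are compact, we obtain the following property.
\begin{enumerate}
\item[(T)] If $(v_i)_{i\in\Zb}$ and $(w_i)_{i\in\Zb}$ are lines, with $v_0$ and $w_0$ of the same type, then some $g\in G$ satisfies $gv_i=w_i$ for all $i$.
\end{enumerate}
In particular $G$ is not discrete, and for $\xi\in\partial T_{\ol{a}}$ the group $G(a)\cap G(\xi)$ is transitive on $\partial T_a$. Also, each half-tree contains a $G$-translate of any other. So if $G$ is not micro-supported, then all the groups $R_a$ are trivial.

We use two standard consequences of compactness. If a profinite group acts continuously and transitively on a Hausdorff space, then its open subgroups have open orbits. If $\phi$ is a continuous homomorphism from a profinite group to a finite group, then along a descending sequence of closed subgroups $H_i$, the image $\phi(H_i)$ is eventually equal to $\phi(\bigcap_iH_i)$.

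\subsection{Open orbits and a factorization}

\begin{lem}\label{lem:open}
Let $G\in\mc{H}_T$ and let $H\le G$ have open normalizer. If $H$ does not fix the end $\xi$, then $H\xi$ is open in $\partial T$. In particular, if $R_a\ne\triv$, then all orbits of $R_a$ on $\partial T_a$ are open.
\end{lem}

\begin{proof}
Take $h\in H$ with $\eta:=h\xi\ne\xi$, and an arc $b$ with $\eta\in\partial T_b$ and $\xi\in\partial T_{\ol{b}}$. The normalizer $L$ of $H$ in $G(b)\cap G(\xi)$ is open in that group, so $L\eta$ is open. For $l\in L$ we have $l\eta=lhl\inv\xi\in H\xi$. Hence the orbit $H\xi$ has an interior point, and so it is open.

The group $R_a$ is normal in $G(a)$, which is transitive on $\partial T_a$. If $R_a$ fixed one end of $T_a$, it would therefore fix every end of $T$ and be trivial.
\end{proof}

For compactly generated topologically simple groups, the first conclusion of the next proposition also follows from the results on local prime content in \cite{CRW}.

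\begin{prop}\label{prop:oneprime}
Let $G\in\mc{H}_{F_0,F_1}$ be locally pronilpotent. Then $G$ is locally pro-$p$ for some prime $p$, and for both $t$ the group $F_t(\omega)$ has a normal $p$-subgroup that is transitive on the points other than $\omega$.
\end{prop}

\begin{proof}
Root $T$ at a vertex $v$, and choose $k$ such that $G_k(v)$ is pronilpotent. Let $p$ be any prime for which the Sylow pro-$p$ subgroup $P$ of $G_k(v)$ is nontrivial. Then $P\unlhd G(v)$, so by Lemma~\ref{lem:open} there is $u\ne v$ such that $\partial T_u$ lies in one $P$-orbit. For every vertex $z$ of $T_u$, the group $P(z)$ is then transitive on the children of $z$. Hence $d_0-1$ and $d_1-1$ are powers of $p$. This determines $p$, so $G_k(v)=P$.

Take $z$ in $T_u$ of type $t$, with parent $z^-$. The group $G(z^-,z)$ induces $F:=F_t(\omega)$ on the children of $z$. Let $L$ and $Q$ be the subgroups of $F$ induced by $G(v,z)$ and $P(z)$, so that $Q$ is a transitive normal $p$-subgroup of $L$. By (T), the index $|G(z^-,z):G(v,z)|$ is a product of factors $d_0-1$ and $d_1-1$. Thus $|F:L|$ is a power of $p$, and $F=SL$ for a Sylow $p$-subgroup $S\ge Q$. All $F$-conjugates of $Q$ are therefore $S$-conjugates. They generate a transitive normal subgroup of $F$ contained in $S$.
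\end{proof}

The next lemma is the first step of Willis's tidying procedure \cite[Lemma~1]{Willis}, in the form that we need.

\begin{lem}\label{lem:factor}
Let $G\in\mc{H}_T$ and $k\ge1$. There is $m$ such that, for all arcs $a=(x,y)$ and all ends $\xi\in\partial T_a$ and $\eta\in\partial T_{\ol{a}}$,
\[
G_m(x)\subseteq G_k([x,\xi))\;G_k([y,\eta)).
\]
\end{lem}

\begin{proof}
Let $(v_i)$ be the line from $\eta$ to $\xi$, with $v_0=x$ and $v_1=y$. Put $K_{i,j}=\bigcap_{i\le l\le j}G_k(v_l)$, allowing infinite bounds. The group $K_{i,j}$ maps to the finite group $G(v_{i-1})/G_k(v_{i-1})$ with kernel $K_{i-1,j}$. There is $n\ge1$ such that the image equals that of $K_{i,\infty}$ whenever $j\ge i+n$, and by (T) we can take $n$ independent of $i$ and of the line. Thus $K_{i,j}=K_{i,\infty}K_{i-1,j}$ for $j\ge i+n$.

Applying this with $j=n$ and $i=0,-1,-2,\dots$ gives $K_{0,n}=K_{0,\infty}K_{-l,n}$ for all $l\ge0$. By compactness, $K_{0,n}=K_{0,\infty}K_{-\infty,n}$. Now take $m=k+n$.
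\end{proof}

\section{Preliminaries on finite and profinite groups}\label{sec:finite}

\subsection{Groups with operators}

An \textit{$X$-group} is a group on which the group $X$ acts by automorphisms. It is \textit{$X$-simple} if it has exactly two $X$-invariant normal subgroups. A finite $X$-group has a subnormal series of $X$-invariant subgroups with $X$-simple factors. By the Jordan--H\"older theorem, these \textit{$X$-composition factors} are unique up to $X$-isomorphism, and we only consider them up to $X$-isomorphism. Note that an $X$-composition factor that remains $Y$-simple for a subgroup $Y\le X$ is also a $Y$-composition factor.

By a \textit{chief factor} of a profinite group $H$ we mean a chief factor of a finite continuous quotient, viewed as an $H$-group under conjugation. Recall that the Fitting subgroup $\Fit(Q)$ of a finite group $Q$ is nilpotent, contains every nilpotent subnormal subgroup, and is the intersection of the centralizers of the chief factors of $Q$.

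\begin{lem}\label{lem:subdirect}\
\begin{enumerate}[(i)]
\item Let $M$ be a finite $X$-group, and let $N_1,\dots,N_r$ be $X$-invariant normal subgroups with trivial intersection. Then each $X$-composition factor of $M$ is an $X$-composition factor of some $M/N_i$.
\item Let $H$ be a profinite group, and let $(N_i)$ be a family of closed normal subgroups with intersection $N$. Then each chief factor of $H/N$ is $H$-isomorphic to a chief factor of some $H/N_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The $i$-th factor of the series $M\ge N_1\ge N_1\cap N_2\ge\dots$ is $X$-isomorphic to a normal subgroup of $M/N_i$.

(ii) The open normal subgroups of $H$ that contain some $N_i$ have intersection $N$. By compactness, any open normal subgroup containing $N$ contains the intersection of finitely many of them. Now apply (i) with $X=H$.
\end{proof}

\subsection{Chief factors of groups acting on rooted trees}

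Suppose that $H$ acts on a rooted tree with root $o$. For a vertex $u$, let $H[u]$ be the subgroup fixing all children of all vertices in $[o,u]$.

\begin{prop}\label{prop:descent}
Let the profinite group $H$ act continuously on a locally finite rooted tree, with kernel $K$.
\begin{enumerate}[(i)]
\item Let $C$ be a chief factor of $H/K$, and let $\psi:H\to\Aut(C)$ be the action on it. Then $\bigcap_u\psi(H[u])=\triv$, where $u$ ranges over all vertices.
\item Let $\phi$ be a continuous homomorphism from $H$ to a finite group, with $K\le\ker\phi$. Then $\bigcap_u\phi(H[u])$ is nilpotent.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $B=\bigcap_u\psi(H[u])$. Conjugation by $H$ permutes the subgroups $H[u]$, so $B\unlhd\psi(H)$. Hence $H$ permutes the minimal nontrivial $B$-invariant normal subgroups of $C$, and these subgroups generate $C$. Let $C'$ be one of them. It suffices to show that $B$ acts trivially on $C'$.

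As $C$ is a direct product of isomorphic simple groups, $C'$ is a direct factor of $C$, and so $C'$ is $B$-simple. Put
\[
X_u=H[u]\cap\psi\inv(B).
\]
Then $\psi(X_u)=B$, so $C'$ is $X_u$-simple for \emph{every} vertex $u$. If $c$ is a child of $u$, then $X_c\le X_u$.

Let $H_n$ be the subgroup fixing all vertices of depth at most $n$. Thus $H_0=H$ and $\bigcap_nH_n=K$. By compactness, $C$ is a chief factor of some $H/H_n$. Then $C'$ is an $X_o$-composition factor of $H/H_n$, and hence of $H_m/H_{m+1}$ for some $m$. For $u$ of depth at most $m$, let $M_u$ be the permutation group induced by $H_m$ on the descendants of $u$ of depth $m+1$. The stabilizer $H(u)$ acts on $M_u$ by conjugation. We claim that for $0\le j\le m$ there is a vertex $u$ of depth $j$ such that
\begin{equation}\label{eq:descent}
C'\text{ is an $X_u$-composition factor of }M_u.
\end{equation}

This holds for $u=o$, since $M_o=H_m/H_{m+1}$. Suppose that it holds for $u$ of depth less than $m$. The group $X_u$ fixes each child $c$ of $u$, so the restriction maps $M_u\to M_c$ are $X_u$-equivariant. They are surjective, and their kernels have trivial intersection. By Lemma~\ref{lem:subdirect}(i), $C'$ is an $X_u$-composition factor of some $M_c$. Being $X_c$-simple, it is also an $X_c$-composition factor of $M_c$. This proves the claim.

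Now take $u$ of depth $m$ satisfying \eqref{eq:descent}. Then $M_u$ is a group of permutations of the children of $u$, all of which are fixed by $X_u$. So $X_u$ acts trivially on $M_u$, and hence on $C'$. As $\psi(X_u)=B$, this proves (i).

(ii) By (i), the intersection centralizes every chief factor of $\phi(H)$, so it lies in $\Fit(\phi(H))$.
\end{proof}

\section{Rigid stabilizers of boundary-$2$-transitive groups}\label{sec:main}

\subsection{The subgroups that act trivially along a ray}

Fix $G\in\mc{H}_{F_0,F_1}$ and an arc $a=(x,y)$. We root $T_a$ at $y$ and $T_{\ol{a}}$ at $x$. For an end $\xi$, put
\[
A_\xi=\begin{cases}G_1([y,\xi))&\text{if }\xi\in\partial T_a,\\ G_1([x,\xi))&\text{if }\xi\in\partial T_{\ol{a}}.\end{cases}
\]
This is a closed subgroup of $G(a)$, and $gA_\xi g\inv=A_{g\xi}$ for $g\in G(a)$. To apply Proposition~\ref{prop:descent}, we need the image of $A_\xi$ in a finite group to be constant as $\xi$ ranges over the ends of a subtree. We arrange this in two different ways, according to whether $G$ is micro-supported.

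\begin{lem}\label{lem:notmicro}
If $G$ is not micro-supported, then $G(a)$ has an open pronilpotent subgroup.
\end{lem}

\begin{proof}
Let $\phi:G(a)\to Q$ be a continuous surjection onto a finite group, with kernel $N$. We claim that $\phi(A_\xi)\le\Fit(Q)$ for every end $\xi$. By symmetry we may assume that $\xi\in\partial T_a$.

The orbit $N\xi$ is open, so it contains $\partial T_u$ for some $u\in[y,\xi)$. The group $H=G(x,u)$ acts on the rooted tree $T_u$, and the action is faithful because rigid stabilizers are trivial. Given a vertex $w$ of $T_u$, choose $n\in N$ with $n\xi\in\partial T_w$. Then $H[w]\ge A_{n\xi}=nA_\xi n\inv$, so $\phi(H[w])\ge\phi(A_\xi)$. By Proposition~\ref{prop:descent}(ii), $\phi(A_\xi)$ is nilpotent.

Let $(y=v_1,v_2,\dots)$ be the ray to $\xi$. The series
\[
G(a)\unrhd G_1(v_1)\unrhd G_1([v_1,v_2])\unrhd G_1([v_1,v_3])\unrhd\cdots
\]
has intersection $A_\xi$, so its image in $Q$ reaches $\phi(A_\xi)$ in finitely many steps. Thus $\phi(A_\xi)$ is also subnormal in $Q$, and the claim follows.

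Fix $\xi\in\partial T_a$ and $\eta\in\partial T_{\ol{a}}$. Lemma~\ref{lem:factor} gives $m$, independent of $\phi$, with $G_m(x)\subseteq A_\xi A_\eta$. Hence $\phi(G_m(x))\le\Fit(Q)$ for all $\phi$, and $G_m(x)$ is pronilpotent.
\end{proof}

\begin{lem}\label{lem:micro}
If $G$ is micro-supported, then $D_a(G)$ has an open pronilpotent subgroup.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:open}, all orbits of $R=R_a\times R_{\ol{a}}$ on $\partial T$ are open. As $\partial T$ is compact, there is $k\ge1$ such that $\partial T_u$ lies in a single $R$-orbit whenever $u$ has depth $k$ in $T_a$ or in $T_{\ol{a}}$. Put $H=G_k(x,y)$, a normal subgroup of $G(a)$, and take $m$ as in Lemma~\ref{lem:factor}. Note that $G_m(x)\le H$.

Let $\phi$ be a continuous homomorphism from $G(a)$ to a finite group with $R\le\ker\phi$, and let $C$ be a chief factor of $\phi(H)$. The action $\psi:H\to\Aut(C)$ factors through $\phi$. We show that $G_m(x)$ centralizes $C$.

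For $u$ of depth $k$ in $T_a$, let $K_u$ be the kernel of the action of $H$ on $T_u$. Then $\bigcap_uK_u\le R_{\ol{a}}\le\ker\phi$. By Lemma~\ref{lem:subdirect}(ii), $C$ is $H$-isomorphic to a chief factor of $H/K_u$ for some such $u$. Fix $\xi\in\partial T_u$. Given a vertex $w$ of $T_u$, choose $r\in R$ with $r\xi\in\partial T_w$. For the action of $H$ on $T_u$ we have
\[
H[w]\ge H\cap A_{r\xi}=r(H\cap A_\xi)r\inv.
\]
Since $\phi(r)=1$, it follows that $\psi(H[w])\ge\psi(H\cap A_\xi)$. By Proposition~\ref{prop:descent}(i), the group $H\cap A_\xi$ centralizes $C$.

In the same way, $H\cap A_\eta$ centralizes $C$ for some $\eta\in\partial T_{\ol{a}}$. The ends $\xi$ and $\eta$ depend on $C$, but whatever they are, Lemma~\ref{lem:factor} gives
\[
G_m(x)\subseteq G_k([x,\xi))\,G_k([y,\eta))\subseteq(H\cap A_\xi)(H\cap A_\eta).
\]
So $G_m(x)$ centralizes $C$. As $C$ was arbitrary, $\phi(G_m(x))\le\Fit(\phi(H))$. As $\phi$ was arbitrary, the image of $G_m(x)$ in $D_a(G)$ is pronilpotent.
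\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Lemmas~\ref{lem:notmicro} and~\ref{lem:micro}. Part (ii) follows from Lemma~\ref{lem:notmicro} and Proposition~\ref{prop:oneprime}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
The first paragraph follows from Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:oneprime}. It remains to give an example when $q=d-1$ is a prime power. The group $\PGL_2(\Fb_q(\!(X)\!))$ acts on its Bruhat--Tits tree, which is $d$-regular, as a member of $\mc{H}_T$. Its nontrivial elements fix at most two ends, so it is not micro-supported.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Moufang}]
We recall the familiar argument that $G$ cannot be micro-supported (compare \cite{CRW}). Suppose that $1\ne r\in R_b$, where $T_b$ is disjoint from the axis of $h$. The elements $r_i=h^irh^{-i}$ have disjoint supports and tend to $1$ as $|i|\to\infty$. They all lie in $\con(h)$, which is closed, and hence so does their product over $i\in\Zb$. But this product is nontrivial and commutes with $h$, a contradiction.

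By Theorem~\ref{thm:main}, $G$ is locally pro-$p$. So $\con(h)$ is a locally pro-$p$ locally compact group with a contractive automorphism. Gl\"ockner and Willis \cite{GW} proved that every such group is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
Take $a=(x,y)$ with $x$ of type $t$. The group $H=G(a)$ acts on $T_a$ with kernel $R_{\ol{a}}$. Its action on the neighbours of $x$ gives a surjection $\pi:H\to F_t(\omega)$ with $\pi(R_{\ol{a}})=\Theta_t$. For $\xi\in\partial T_a$, the groups $\pi(A_\xi)$ are the conjugates of $\Xi_t$, so they all contain $N$. Each $H[w]$ contains some such $A_\xi$. Proposition~\ref{prop:descent}(ii), applied to $H\to F_t(\omega)/\Theta_t$, shows that $N\Theta_t/\Theta_t$ is nilpotent. That is, $\gamma_\infty(N)\le\Theta_t$.

Let $(x=v_0,v_1,\dots)$ be the ray to $\xi\in\partial T_a$, and put $L=G(x,\xi)$. Then $\Lambda_t/\Xi_t$ is a quotient of $L/A_\xi$, and
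\begin{equation}\label{eq:ray}
A_\xi=\bigcap_{i\ge1}(L\cap G_1(v_i)).
\end{equation}
For $i\ge1$, the group $L$ fixes $v_{i-1}$ and $v_{i+1}$, so $L/(L\cap G_1(v_i))$ is a subgroup of $E_0$ or of $E_1$. Thus $L/A_\xi$ embeds in a product of copies of $E_0$ and $E_1$, and satisfies their common laws.
\end{proof}

\subsection{The exceptional type}

In this subsection $G$ is of exceptional type, so $F_t=\PGaL_3(q_t)$ with $q_0=5$ and $q_1=4$. We first describe these groups. Put $V=\Fb_{q_t}^3$. Then
\[
F_t(\omega)=W_t\rtimes\GaL_2(q_t),
\]
where $W_t$ is the group of elations with centre $\omega$, of order $q_t^2$. The complement fixes a vector spanning $\omega$, acts naturally on a complementary plane, and acts faithfully on $W_t$. The radical $J_t:=O_\infty(F_t(\omega))=W_t\rtimes\Fb_{q_t}^*$ is the kernel of the action on the lines through $\omega$, and $F_t(\omega)/J_t\cong\Sym(5)$. For $t=0$, an element is odd in this quotient if and only if its determinant on $V/\omega$ is a nonsquare. For $t=1$, it is odd if and only if it lies outside $\PGL_3(4)$. The stabilizers of two points are
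\[
E_0=\AGL_1(5)^2\quad\text{and}\quad E_1=\AGL_1(4)^2\rtimes C_2\le\Sym(4)^2,
\]
with $C_2$ acting on both factors as the field automorphism. Both groups have exponent dividing $60$. Both have a normal series with factors of order at most $5$, so every chief factor of one of their subgroups has order at most $5$.

For $x$ of type $t$ and $d(x,z)=j\ge1$, let $\Delta^j_t$ be the group induced by $G(x)\cap G_1(z)$ on the neighbours of $x$. Besides Theorem~\ref{thm:Reid}, we use the following fact from \cite[Lemma~4.10 and the proof of Theorem~1.2]{Reid}: there is an odd integer $k\ge1$ such that, for both $t$,
\begin{equation}\label{eq:k}
\Delta^k_t=J_t\qquad\text{and}\qquad\Delta^j_t\ge O^\infty(F_t(\omega))\ \text{ for }1\le j<k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
Suppose that $d(x,z)=k$, with $x$ of type $0$, and let $g\in G(x,z)$. If $g$ induces an element of $J_0$ at $x$, then by \eqref{eq:k} it is the product of an element of $G(x)\cap G_1(z)$ and an element of $G_1(x)\cap G(z)$. So it induces an element of $J_1$ at $z$. By symmetry,
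\begin{equation}\label{eq:link}
g\text{ induces an element of $J_0$ at }x\iff g\text{ induces an element of $J_1$ at }z.
\end{equation}

\emph{Claim 1: We have $k=1$.}

Suppose that $k\ge3$. Let $(x=v_0,\dots,v_k=z)$ be the path from $x$ to $z$, and let $x'$ be a neighbour of $v_1$ off this path. Call a subgroup of $G(x,v_1)$ \textit{large} if the group that it induces at $x$ contains $O^\infty(F_0(\omega))$. As the latter group is perfect, two large subgroups that normalize each other have a large commutator subgroup, and hence a large intersection; this device is taken from \cite[Lemma~3.2]{Reid}. By \eqref{eq:k}, the group $N_w=G(x)\cap G_1(w)$ is large for $w\in\{x',v_1,\dots,v_{k-1}\}$.

For $1\le j<k$, put $L_j=G_1([v_1,v_j])$ and $L'_j=L_j\cap G_1(x')$. We have $L_1=N_{v_1}$, and $L_{j+1}=L_j\cap N_{v_{j+1}}$ is an intersection of two normal subgroups of $G(x,v_{j+1})$. So every $L_j$ is large. Next, $L'_1=L_1\cap N_{x'}$ is an intersection of two normal subgroups of $G(x,x')$, and $L'_{j+1}=L'_j\cap L_{j+1}$ is an intersection of two normal subgroups of $L_j$. So $L'_{k-1}$ is large.

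However, $L'_{k-1}$ fixes $x$, $x'$ and $z$, and it acts trivially at $x'$. Applying \eqref{eq:link} to $(x',z)$ and then to $(x,z)$, we see that it induces a subgroup of the soluble group $J_0$ at $x$. This contradiction proves Claim~1, and with it part (i).

By \eqref{eq:link}, the two maps from an edge stabilizer onto $\Sym(5)$, one for each end of the edge, now have the same kernel. In particular they agree on which elements are odd.

In the remaining claims, $(v_0,v_1,\dots)$ is a ray with end $\xi$, and $L=G(v_0,\xi)$. If $v_0$ has type $t$, then \eqref{eq:ray} and Lemma~\ref{lem:subdirect}(ii) give the following.
\begin{enumerate}
\item[($*$)] Each chief factor of $\Lambda_t/\Xi_t$ is $L$-isomorphic to a chief factor of the subgroup of $E_0$ or $E_1$ that $L$ induces at $v_i$, for some $i\ge1$.
\end{enumerate}

\emph{Claim 2: We have $W_t\le\Xi_t$ for both $t$.}

By Theorem~\ref{thm:Reid}, $\Lambda_0$ has an element of order $3$, and $\Lambda_1$ has an element of order $5$. These act irreducibly on $W_0\cong C_5^2$ and $W_1\cong C_2^4$ respectively. If $W_t\not\le\Xi_t$, then $\Lambda_t/\Xi_t$ therefore has a chief factor of order $25$ or $16$, contrary to ($*$).

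\emph{Claim 3: The group $M=\Lambda_0\cap\GL_2(5)\cong\Lambda_0/W_0$ has order $96$, and $M\cap\SL_2(5)\cong\SL_2(3)$.}

Take $v_0$ of type $0$. In the plane of order $4$ at $v_1$, let $\omega$ correspond to $v_2$ and $\omega'$ to $v_0$. Then $L$ induces $\Lambda_1(\omega')$ at $v_1$. By Claim~1, the image $\ol{M}$ of $M$ in $\PGL_2(5)$ is isomorphic to the group $P$ induced by $\Lambda_1(\omega')$ on the five lines through $\omega'$. As $P$ fixes the line $\omega\omega'$, we have $P\le\Sym(4)$.

The four elations in $W_1(\omega')$ induce the normal four-group of $\Sym(4)$. The order of $P$ is divisible by $3$, because $\Lambda_0$ is transitive on the points it does not fix, so that $\ol{M}$ is transitive on six lines. The group $\Lambda_1\cap\PGL_3(4)$ contains $W_1$ and an element of order $5$, so it is transitive on the $20$ points other than $\omega$. It is a proper subgroup of $\Lambda_1$, since $\GaL_1(16)$ has elements of order $4$ and $\GL_2(4)$ does not. Hence $\Lambda_1(\omega')\not\le\PGL_3(4)$, and $P$ contains an odd permutation. These three facts give $\ol{M}\cong P=\Sym(4)$.

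It follows that $|M|\le96$ and $\ol{M}\not\le\PSL_2(5)$. So $\det M$ contains a nonsquare, and thus $\det M=\Fb_5^*$. The group $M\cap\SL_2(5)$ contains $[M,M]$, so it projects onto $\Alt(4)$. Having even order, it contains the unique involution $-I$ of $\SL_2(5)$. It is therefore the full preimage $\SL_2(3)$ of $\Alt(4)$, and $|M|=4\cdot24$. This proves Claim~3. Only one group in the list of Theorem~\ref{thm:Reid} has order $96$, so part (ii) follows.

\emph{Claim 4: We have $\Theta_0\ge W_0$.}

By Claim~3, $M$ contains a Sylow $2$-subgroup of $\GL_2(5)$. So it contains a conjugate $g$ of an element of order $8$ in $\Fb_{25}^*$, and $g^{60}=g^4=-I$. By Theorem~\ref{thm:root}, $\Lambda_0/\Xi_0$ has exponent dividing $60$. Together with Claim~2, this shows that $\Xi_0$ contains $N=W_0\rtimes\{\pm I\}$, which is normal in $F_0(\omega)$. By Theorem~\ref{thm:root} again, $\Theta_0\ge\gamma_\infty(N)=W_0$.

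\emph{Claim 5: We have $\Theta_1\ge W_1$.}

Since $\gamma_\infty(J_1)=W_1$, it suffices by Theorem~\ref{thm:root} to show that $J_1\le\Xi_1$. We have $J_1\le\Lambda_1$, because the fifth power of an element of order $15$ in $\GaL_2(4)$ is a nontrivial scalar. Suppose that $J_1\not\le\Xi_1$. By Claim~2, $J_1/W_1\cong C_3$ is then a chief factor of $\Lambda_1/\Xi_1$.

Take $v_0$ of type $1$. For even $i$, let $\epsilon_i:G(v_i)\to\{\pm1\}$ be the character whose kernel consists of the elements inducing a member of $\PGL_3(4)$ at $v_i$. An element $g\in L$ acts on $J_1/W_1$ by raising to the power $\epsilon_0(g)$. The order of $E_0$ is prime to $3$. Modulo a normal $2$-subgroup, $E_1$ is $C_3^2\rtimes C_2$, with $C_2$ acting by inversion. So a chief factor of order $3$ at $v_i$ occurs only for even $i$, and $g$ acts on it by raising to the power $\epsilon_i(g)$. By ($*$), there is an even $i\ge2$ such that
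\begin{equation}\label{eq:signs}
\epsilon_0(g)=\epsilon_i(g)\quad\text{for all }g\in L.
\end{equation}

The character $\epsilon_i$ is defined on the larger group $G(v_1,\xi)$, which induces $\Lambda_0$ at $v_1$. The kernel of this local action lies in $L$, and by Claim~1 it induces a subgroup of $J_1$ at $v_0$. So $\epsilon_0$ is trivial on this kernel, and by \eqref{eq:signs} so is $\epsilon_i$. Hence $\epsilon_i$ induces a character $\chi:\Lambda_0\to\{\pm1\}$.

Let $f\in M\cap\SL_2(5)$ have order $4$. Since $\SL_2(3)$ has no subgroup of index $2$, we have $\chi(f)=1$. In a suitable basis $e_1,e_2,e_3$ of $\Fb_5^3$, with $\langle e_1\rangle$ corresponding to $v_2$, we have $f=\mathrm{diag}(1,2,3)$. After conjugating $f$ and the basis by an element of $\Lambda_0$, we may assume that $\langle e_2\rangle$ corresponds to $v_0$. Then $f$ is induced by some $g\in L$, and $\epsilon_i(g)=\chi(f)=1$. On the other hand, the determinant of $f$ on $\Fb_5^3/\langle e_2\rangle$ is $3$, a nonsquare. So $g$ is odd in the quotient $\Sym(5)$ of $G(v_0,v_1)$, which means that $\epsilon_0(g)=-1$. This contradicts \eqref{eq:signs}.

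Claims 4 and 5 together give part (iii).
\end{proof}

\section{A construction of examples}\label{sec:examples}

We recall Smith's group $U=\mathbf{U}(F_0,F_1)$ from \cite{Smith}, for $2$-transitive groups $F_t\le\Sym(\Omega_t)$. A legal colouring identifies the neighbours of each vertex of type $t$ with $\Omega_t$. A type-preserving automorphism $g$ then induces a permutation $\sigma_v(g)$ of $\Omega_t$ at each $v\in V_tT$, and $\sigma_v(gh)=\sigma_{hv}(g)\sigma_v(h)$. The group $U$ consists of those $g$ for which every $\sigma_v(g)$ lies in the corresponding $F_t$, and it belongs to $\mc{H}_{F_0,F_1}$. Its elements can be built by working outwards from a subtree: at each new vertex $v$, one value of $\sigma_v(g)$ is already prescribed, and any element of $F_t$ with that value may be chosen.

The following construction is modelled on the sign conditions that define Radu's groups \cite{Radu}.

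\begin{const}\label{const}
Let $B$ be a finite abelian group, written additively, and let $\psi_t:F_t\to B$ be homomorphisms. Define $s:U\to B^{VT}$ by $s(g)(v)=\psi_t(\sigma_v(g))$ for $v\in V_tT$. This map is continuous, and
\begin{equation}\label{eq:cocycle}
s(gh)=s(g)\circ h+s(h).
\end{equation}
So if $Z$ is a closed subgroup of $B^{VT}$ that is invariant under composition with elements of $U$, then $\Gamma(Z):=s\inv(Z)$ is a closed subgroup of $U$.
\end{const}

\begin{ex}\label{ex:root}
Let $F_0=F_1=\AGL_1(7)$, and let $\psi_t$ be the quotient map onto $B=C_6$. Let $Z$ consist of the functions whose sum over the neighbours of each vertex is zero, and put $G=\Gamma(Z)$.

Given two lines with matching types, choose local permutations along the first line that carry it to the second. This prescribes $s(g)$ on the first line. Every vertex has a neighbour further from the line, so working outwards we can extend this function to an element of $Z$. Since $\ker\psi_t$ is transitive, we can then construct $g$ with these values of $s(g)$. Hence $G\in\mc{H}_{F_0,F_1}$. As $d_t-1=6$, Proposition~\ref{prop:oneprime} shows that $G$ is not locally pro-$p$ for any $p$, and so $G$ is micro-supported.

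Nevertheless $\Theta_t=\triv$ for both $t$. Indeed, if $g\in R_{(y,x)}$, then $s(g)$ vanishes at all neighbours of $y$ other than $x$, and hence also at $x$. So $\sigma_x(g)$ is a translation with a fixed point, and is trivial. Here the groups $E_t$ are trivial, so $\Xi_t=\Lambda_t=C_6$. Thus $\gamma_\infty(N)$ cannot be replaced by $N$ in Theorem~\ref{thm:root}.
\end{ex}

For the rest of the section, $F_0=\Sym(d)$ with $d\ge4$, and $F_1=\Fb_2^4\rtimes\mathrm{Sp}_4(2)$ acts on $\Omega_1=\Fb_2^4$. The symplectic form is the polarization of $q=x_1x_2+x_3x_4$. We take $B=\Fb_2$, with $\psi_0$ the sign and $\psi_1$ trivial. Put $X_t=\Fb_2^{V_tT}$, and regard $s$ as a map $U\to X_0$. It is surjective because $\Alt(d)$ is transitive. Every $\Gamma(Z)$ contains $\Gamma(0)=\mathbf{U}(\Alt(d),F_1)$, and so belongs to $\mc{H}_T$.

The point of this choice is that $X_0$ has two subquotients, one below the other, that are copies of $X_0$.

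\begin{lem}\label{lem:twomaps}
There are a closed $U$-invariant subspace $Y\le X_0$ and continuous $U$-equivariant linear surjections $\alpha:X_0\to X_0$ and $\beta:Y\to X_0$ such that $Y\le\ker\alpha$.
\end{lem}

\begin{proof}
Let $\mc{Q}$ be the $F_1$-invariant space of polynomial functions $\Fb_2^4\to\Fb_2$ of degree at most $2$, that is, the second order Reed--Muller code. Recall that a function of degree at most $3$ has sum zero over $\Fb_2^4$. For $c\in\mc{Q}$, put
\[
\lambda(c)=\sum_{x\in\Fb_2^4}c(x)q(x).
\]
For $\sigma\in F_1$, the function $q\circ\sigma\inv-q$ has degree at most $1$, so $\lambda(c\circ\sigma)=\lambda(c)$. Also $\lambda(1)=0$ and $\lambda(x_1x_2)=1$. Hence for each $\omega\in\Omega_1$, the map $c\mapsto(c(\omega),\lambda(c))$ takes $\mc{Q}$ onto $\Fb_2^2$.

For $f\in X_0$ and $v\in V_1T$, let $f_v:\Omega_1\to\Fb_2$ be the restriction of $f$ to the neighbours of $v$. Then $(f\circ g)_v=f_{gv}\circ\sigma_v(g)$ for $g\in U$. So the closed subspace
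\[
Y=\{f\in X_0\mid f_v\in\mc{Q}\text{ for all }v\in V_1T\}
\]
is invariant, and the map $\mu:Y\to X_1$ given by $\mu(f)(v)=\lambda(f_v)$ is continuous and equivariant. To see that $\mu$ is surjective, build $f$ outwards from a vertex of type $0$. On reaching $v\in V_1T$, only one value of $f_v$ has been chosen, so we can extend it to an element of $\mc{Q}$ with either value of $\lambda$.

Let $\nu_t:X_t\to X_{1-t}$ be summation over neighbours. These maps are continuous and equivariant, and they are surjective by the same outward construction. Moreover $Y\le\ker\nu_0$. Take $\alpha=\nu_1\nu_0$ and $\beta=\nu_1\mu$.
\end{proof}

\begin{lem}\label{lem:chain}
There are closed $U$-invariant subspaces $Z_r\le X_0$, for $0\le r<1$, with the following properties.
\begin{enumerate}[(i)]
\item If $r<r'$, then $Z_r\le Z_{r'}$, and the $U$-module $Z_{r'}/Z_r$ has a subquotient isomorphic to $X_0$.
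\item $Z_r=\bigcap_{r'>r}Z_{r'}$ for every $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the intervals $I=[j2^{-n},(j+1)2^{-n})$ in $[0,1)$. To each we attach a closed invariant subspace $Z_I^+\le X_0$ and a continuous equivariant linear surjection $\theta_I:Z_I^+\to X_0$, whose kernel we call $Z_I^-$. For $I=[0,1)$, take the identity map of $X_0$. If $I$ has left half $I'$ and right half $I''$, put
\[
Z_{I'}^+=\theta_I\inv(Y),\quad\theta_{I'}=\beta\theta_I,\qquad Z_{I''}^+=Z_I^+,\quad\theta_{I''}=\alpha\theta_I.
\]
Since $Y\le\ker\alpha$, we have
\[
Z_I^-\le Z_{I'}^-\le Z_{I'}^+\le Z_{I''}^-\le Z_{I''}^+=Z_I^+.
\]
Consequently $Z_I^+\le Z_J^-$ whenever $I$ lies entirely to the left of $J$, as one sees from the smallest interval of the family containing both.

Put $Z_r=\bigcap_{I\ni r}Z_I^+$. If $r<r'$, choose $I$ strictly between $r$ and $r'$. Then $Z_r\le Z_I^-\le Z_I^+\le Z_{r'}$, which gives (i). Each $I$ containing $r$ also contains some $r'>r$, and then $Z_{r'}\le Z_I^+$. This gives (ii).
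\end{proof}

We need two ways of recognizing that nested groups are equal. The first is a form of the relation between independence and $k$-closure found by Banks--Elder--Willis \cite{BEW}. The second uses Radu's observation \cite[Appendix~A]{Radu} that isomorphic groups in $\mc{H}_T$ are conjugate.

\begin{lem}\label{lem:equal}
Let $G\le G'$ be type-preserving groups in $\mc{H}_T$. Then $G=G'$ in each of the following cases.
\begin{enumerate}[(i)]
\item For some $k$, we have $G_k(x,y)\le R_a\times R_{\ol{a}}$ for all arcs $a=(x,y)$, with rigid stabilizers taken in $G$, and $G'(v)=G(v)G'_{k+1}(v)$ for all vertices $v$.
\item $G$ and $G'$ are isomorphic as topological groups.
\end{enumerate}
\end{lem}

\begin{proof}
The two groups are closed and have the same orbits on vertices and on arcs. So it suffices to show that a vertex or arc stabilizer of $G$ is dense in the corresponding stabilizer of $G'$.

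(i) Root $T$ at $v$, and let $g\in G'_n(v)$ with $n\ge k+1$. For each $u$ of depth $n-k$, with parent $u^-$, choose $g_u\in G(u)$ that agrees with $g$ on the ball of radius $k+1$ about $u$. Then $g_u\in G_k(u^-,u)$, so some $r_u\in R_{(u^-,u)}$ agrees with $g_u$ on $T_u$. The product of the $r_u$ lies in $G(v)$ and agrees with $g$ on the ball of radius $n+1$ about $v$. By induction, $G'(v)=G(v)G'_n(v)$ for all $n$.

(ii) In both groups, the maximal compact subgroups are the vertex stabilizers, and distinct vertices have distinct stabilizers. Two distinct vertices are adjacent if and only if the intersection of their stabilizers lies in no third vertex stabilizer. An isomorphism is therefore induced by an element of $\Aut(T)$. Both groups are transitive on edges, so for adjacent $x$ and $y$ we have $|G(x,y):G_n(x,y)|=|G'(x,y):G'_n(x,y)|$ for all $n$. Hence $G(x,y)$ is dense in $G'(x,y)$.
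\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
Put $\Gamma_r=\Gamma(Z_r)$. By Lemma~\ref{lem:chain} and the surjectivity of $s$, these groups increase strictly with $r$, and $\Gamma_r=\bigcap_{r'>r}\Gamma_{r'}$.

(i) In $\Gamma(0)$, the rigid stabilizer of a half-tree with root of type $1$ maps onto $\mathrm{Sp}_4(2)$. Every open subgroup of $\Gamma_r$ contains such a rigid stabilizer, so $\Gamma_r$ is micro-supported and not locally prosoluble.

Suppose that $D_a(\Gamma_r)$ is finite. Then $R_a\times R_{\ol{a}}$ is open, so $G=\Gamma_r$ satisfies the first condition of Lemma~\ref{lem:equal}(i) for some $k$. By compactness, if $r'>r$ is close enough to $r$, then $\Gamma_{r'}(v)$ and $\Gamma_r(v)$ induce the same group on the ball of radius $k+1$ about $v$. We can arrange this for one vertex of each type, and hence for all vertices. Lemma~\ref{lem:equal}(i) then gives $\Gamma_{r'}=\Gamma_r$, a contradiction.

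(ii) By \cite[Proposition~3.1.2]{BM}, if $G\in\mc{H}_T$, then $G^{(\infty)}$ is topologically simple and belongs to $\mc{H}_T$. Let $r<r'$. It follows from the definition that
\[
\Gamma(0)^{(\infty)}\le\Gamma_r^{(\infty)}\le\Gamma_{r'}^{(\infty)}.
\]
Suppose that the last two groups are isomorphic. By Lemma~\ref{lem:equal}(ii), they are equal. Take $1\ne h\in\Gamma(0)^{(\infty)}$, so that $s(h)=0$. For every $g\in\Gamma_{r'}$, the element $h'=ghg\inv$ lies in $\Gamma_{r'}^{(\infty)}$, and hence in $\Gamma_r$. Applying \eqref{eq:cocycle} to $gh=h'g$ gives
\[
s(g)\circ h-s(g)=s(h')\circ g\in Z_r.
\]
As $s(\Gamma_{r'})=Z_{r'}$, the element $h$ acts trivially on $Z_{r'}/Z_r$. By Lemma~\ref{lem:chain}(i), it acts trivially on $X_0$. So $h$ fixes every vertex of type $0$, and $h=1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEW} C. Banks, M. Elder and G. A. Willis, Simple groups of automorphisms of trees determined by their actions on finite subtrees, \textit{J. Group Theory} 18 (2015), 235--261.

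\bibitem{BM} M. Burger and S. Mozes, Groups acting on trees: from local to global structure, \textit{Publ. Math. IH\'ES} 92 (2000), 113--150.

\bibitem{CDM} P.-E. Caprace and T. De Medts, Trees, contraction groups, and Moufang sets, \textit{Duke Math. J.} 162 (2013), 2413--2449.

\bibitem{CR} P.-E. Caprace and N. Radu, Chabauty limits of simple groups acting on trees, \textit{J. Inst. Math. Jussieu} 19 (2020), 1093--1120.

\bibitem{CRW} P.-E. Caprace, C. D. Reid and G. A. Willis, Locally normal subgroups of totally disconnected groups. Part II: Compactly generated simple groups, \textit{Forum Math. Sigma} 5 (2017), e12.

\bibitem{Ten} I. Castellano, J. Fari\~na-Asategui, M. E. Garciarena, B. Marchionna, M. Quick, C. D. Reid, S. M. Smith, S. Tornier, M. Vannacci and J. S. Wilson, Uncountably many local isomorphism types of compactly generated simple groups, arXiv:2609.17410.

\bibitem{GW} H. Gl\"ockner and G. A. Willis, Locally pro-$p$ contraction groups are nilpotent, \textit{J. Reine Angew. Math.} 781 (2021), 85--103.

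\bibitem{HM} C. Houdayer and B. Morando, The type I conjecture for locally compact groups acting on trees, arXiv:2611.34793.

\bibitem{Radu} N. Radu, A classification theorem for boundary $2$-transitive automorphism groups of trees, \textit{Invent. Math.} 209 (2017), 1--60.

\bibitem{Reid} C. D. Reid, Rigid stabilizers and local prosolubility for boundary-transitive actions on trees, \textit{J. Group Theory}, doi:10.1515/jgth-2023-0104. Numbering as in arXiv:2301.09078.

\bibitem{Smith} S. M. Smith, A product for permutation groups and topological groups, \textit{Duke Math. J.} 166 (2017), 2965--2999.

\bibitem{Willis} G. A. Willis, The structure of totally disconnected, locally compact groups, \textit{Math. Ann.} 300 (1994), 341--363.

\end{thebibliography}

\end{document}
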